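\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rto}{\R^{2,1}}
\newcommand{\affine}{{\mathbb A}^{2,1}}
\newcommand{\soto}{\operatorname{SO}(2,1)^0}
\newcommand{\F}{\mathfrak F}
\newcommand{\vu}{{\mathsf u}}
\newcommand{\vv}{{\mathsf v}}
\newcommand{\vx}{{\mathsf x}}
\newcommand{\vy}{{\mathsf y}}
\newcommand{\xo}[1]{{\mathsf x}^0_{#1}}
\newcommand{\xp}[1]{{\mathsf x}^+_{#1}}
\newcommand{\xm}[1]{{\mathsf x}^-_{#1}}
\newcommand{\xpm}[1]{{\mathsf x}^{\pm}_{#1}}
\newcommand{\ldot}[1]{\mathbb B(#1)}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Non-proper actions of a punctured torus group]{Non-proper Actions of a Punctured Torus Group from One Lightlike Translation}
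\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charette showed that, for affine deformations of a punctured torus group, positivity of the Margulis invariant on all words up to a given length does not force the action to be proper. We give a short, elementary proof. After a change of generators, we leave one generator linear and translate the other by a lightlike vector. Every term in the addition formula for the Margulis invariant is then positive. The proof applies to all transversal Schottky groups, without Charette's Property~C.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Complete flat Lorentz $3$-manifolds arise from groups of affine isometries acting freely and properly on Minkowski space $\affine$. Margulis~\cite{M1,M2} discovered that such a group can be nonabelian and free, and Drumm~\cite{D1} showed that every Schottky subgroup $G$ of $\soto$ occurs as a linear part. One would like to recognize which affine deformations of a given $G$ act properly.

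The basic obstruction is the Margulis invariant $\alpha$, a signed translation length, which has constant sign on a group acting properly. When $G$ is the holonomy group of a pair of pants, the signs on the three boundary curves decide properness (Jones~\cite{J}; see also~\cite{CDG1}). Charette~\cite{C}, extending examples of Drumm~\cite{D2}, proved that no finite list of signs suffices for a punctured torus. In her construction the addition formula for $\alpha$ has terms of both signs. She pairs these terms, and controls the pairs by an additional hypothesis on $G$, called Property~C.

Later work makes that hypothesis unnecessary. The cone of proper deformations of the torus has a side for each nonperipheral simple closed curve. This was proved with crooked planes by Charette--Drumm--Goldman~\cite{CDG2} and with Markoff maps by Gu\'eritaud~\cite{Gu}, and it follows from the work of Danciger--Gu\'eritaud--Kassel~\cite{DGK} on the arc complex. Goldman--Labourie--Margulis--Minsky even found non-proper actions with $\alpha$ positive on every non-trivial element; see~\cite[\S1]{DGK} and~\cite{DDGS}.

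The quickest route to Charette's theorem that we can extract from this literature uses Thurston's strip deformations~\cite{T}. One finds a long simple closed geodesic on the torus, and a geodesic arc that misses it but meets all the other closed geodesics. One inserts a strip along the arc and computes the first variation of each length~\cite[\S2.1]{DGK}. Finally, one converts these variations into Margulis invariants by a formula of Goldman--Margulis~\cite{GM}.

We give a proof that needs no surface topology and no variation of hyperbolic structures. Given generators $g,h$ and an integer $n$, we take
\begin{equation}\label{eq:explicit}
\gamma(x)=g\bigl(x-\vv-h\vv-\dots-h^{n-1}\vv\bigr),\qquad \eta(x)=h(x)+\vv,
\end{equation}
for a suitable lightlike vector $\vv$. Then $\gamma\eta^n$ fixes the origin, so the action is not proper. Positivity is read off in the generators $gh^n,h$ rather than $g,h$. These are again Schottky generators, as one sees by moving one endpoint of an interval. In these generators no cancellation is needed: each term of the addition formula is positive because three distinct lightlike directions are linearly independent.

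The ingredients have precedents. The addition formula, and the choice of translations by their position relative to the Schottky intervals, go back to Drumm and Goldman; see~\cite[\S\S2--3]{C}. That every generating pair of a punctured torus Schottky group admits Schottky intervals is classical~\cite{P,B}. The deformation~\eqref{eq:explicit} may be viewed as a strip deformation whose waist has moved to infinity (compare the parabolic strips in~\cite{Pa}). Our contribution is the direct argument, in which each of these ingredients is proved, in the form needed, in a few lines.

Section~\ref{sec:properties} fixes notation and proves the addition formula. Section~\ref{sec:dynamics} chooses $\vv$ and changes the generators. Section~\ref{sec:main} deduces the following.

\begin{thm}\label{thm:main}
Let $G=\langle g,h\rangle$ be a transversal Schottky group and let $n\geq 1$. Then $G$ has an affine deformation $\Gamma=\langle\gamma,\eta\rangle$ which does not act properly on $\affine$, although every non-trivial word of length at most $n$ in $\gamma,\eta$ has positive Margulis invariant.

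One may arrange, in addition, that $\Gamma$ acts freely and $\alpha(\gamma\eta^n)<0$.
\end{thm}

The first assertion is the main theorem of~\cite{C}, with Property~C removed. Its proof quotes none of the results above. The second assertion follows by a small perturbation and Margulis' criterion for non-properness.

\section{The Margulis invariant and its addition formula}\label{sec:properties}

Let $\rto$ be $\R^3$ with the form $\ldot{\vx,\vy}=x_1y_1+x_2y_2-x_3y_3$. We choose an origin to identify the affine space $\affine$ with $\rto$. Let $\F$ be the circle of future-pointing lightlike rays, each represented by its vector of Euclidean length one. Three distinct points of $\F$ are linearly independent, since they lie on a circle in the plane $x_3=1/\sqrt2$.

\subsection{Isometries}

The group $\soto\cong\operatorname{PSL}(2,\R)$ acts on $\F\cong\R\cup\{\infty\}$ by M\"obius transformations. A hyperbolic element $w$ has an attracting fixed point $\xp{w}$ and a repelling fixed point $\xm{w}$ in $\F$. It also fixes a unique vector $\xo{w}$ with $\ldot{\xo{w},\xo{w}}=1$ and $\det[\xo{w}~\xm{w}~\xp{w}]>0$. This vector is orthogonal to $\xpm{w}$, and
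\begin{equation}\label{eq:neutral}
\xo{w^{-1}}=-\xo{w},\qquad \xo{pwp^{-1}}=p\,\xo{w}\quad\text{for } p\in\soto.
\end{equation}
For every $\vv\in\rto$ we have
\begin{equation}\label{eq:det}
\ldot{\vv,\xo{w}}=\frac{\det[\vv~\xm{w}~\xp{w}]}{\det[\xo{w}~\xm{w}~\xp{w}]},
\end{equation}
because both sides are linear in $\vv$ and agree on the basis $\xo{w},\xm{w},\xp{w}$.

\subsection{The Margulis invariant}

\begin{defn}
Let $\omega(x)=w(x)+\vu$, with $w\in\soto$ hyperbolic. The \emph{Margulis invariant} of $\omega$ is $\alpha(\omega)=\ldot{\vu,\xo{w}}$.
\end{defn}

Since $w$ fixes $\xo{w}$, we also have $\alpha(\omega)=\ldot{\omega(x)-x,\xo{w}}$ for every point $x$. Hence $\alpha(\omega)=0$ if $\omega$ has a fixed point. Together with~\eqref{eq:neutral}, this expression also shows that $\alpha$ is invariant under conjugation in $\soto\ltimes\rto$.

An \emph{affine deformation} of $G\subset\soto$ is a group $\Gamma$ of affine isometries which is mapped isomorphically onto $G$ by taking linear parts. If $G$ is free, we obtain one by assigning arbitrary translational parts to any free basis. For $w\in G$, we write $\alpha(w)$ for the invariant of the element of $\Gamma$ with linear part $w$.

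The following criterion is used only for the second assertion of Theorem~\ref{thm:main}.

\begin{lemma}[Margulis~\cite{M1,M2}; see also~\cite{GLM}]\label{lem:opposite}
If $\alpha$ takes both positive and negative values on an affine deformation of a Schottky group, then that deformation does not act properly on $\affine$.
\end{lemma}

\subsection{Cyclically reduced words}

A non-empty reduced word $s_1\cdots s_m$ is \emph{cyclically reduced} if $s_m\neq s_1^{-1}$; we say that it \emph{begins} with $s_1$. Every non-trivial element of a free group is conjugate to such a word.

\begin{lemma}\label{lem:sum}
Suppose $f,h$ freely generate a purely hyperbolic subgroup of $\soto$, and consider the affine deformation generated by
\[
\varphi(x)=f(x),\qquad \eta(x)=h(x)+\vv .
\]
Let $w$ be a cyclically reduced word in $f,h$. Then $\alpha(w)$ is a sum of terms $\ldot{\vv,\xo{w'}}$, one for each occurrence of $h^{\pm1}$ in $w$, where each $w'$ is a cyclically reduced word beginning with $h$.
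\end{lemma}

\begin{proof}
Write $w=s_1\cdots s_m$. For $0\leq k\leq m$, put $p_k=s_1\cdots s_k$ and
\[
w_k=p_k^{-1}wp_k=s_{k+1}\cdots s_m\,s_1\cdots s_k .
\]
The translational parts of $\varphi^{\pm1}$, $\eta$ and $\eta^{-1}$ are $0$, $\vv$ and $-h^{-1}\vv$. So the element with linear part $w$ has translational part
\[
\sum_{s_k=h}p_{k-1}\vv\;-\sum_{s_k=h^{-1}}p_k\vv .
\]
Pairing this with $\xo{w}$ and using~\eqref{eq:neutral} gives
\[
\alpha(w)=\sum_{s_k=h}\ldot{\vv,\xo{w_{k-1}}}\;+\sum_{s_k=h^{-1}}\ldot{\vv,\xo{w_k^{-1}}}.
\]
The words $w_{k-1}$ and $w_k^{-1}$ are cyclically reduced, and they begin with $s_k$ and $s_k^{-1}$ respectively.
\end{proof}

\section{Dynamics on the circle at infinity}\label{sec:dynamics}

\begin{defn}
Elements $f,h\in\soto$ are \emph{Schottky generators}, and $\langle f,h\rangle$ is a \emph{Schottky group}, if there are four disjoint closed intervals $A_s\subset\F$ with non-empty interiors, indexed by the letters $s\in\{f^{\pm1},h^{\pm1}\}$, such that
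\begin{equation}\label{eq:schottky}
s(\F\setminus A_{s^{-1}})=\inte A_s .
\end{equation}
\end{defn}

Condition~\eqref{eq:schottky} for $s$ is equivalent to the same condition for $s^{-1}$.

We recall the ping-pong argument. Let $w=s_1\cdots s_m$ be cyclically reduced. Applying~\eqref{eq:schottky} to $s_m,\dots,s_1$ in turn shows that $w$ maps $\F\setminus A_{s_m^{-1}}$ into $\inte A_{s_1}$. Since $s_m^{-1}\neq s_1$, it maps $A_{s_1}$ into its own interior. Thus $w$ is hyperbolic, with attracting fixed point in that interior. Arguing likewise for $w^{-1}$, we get
\begin{equation}\label{eq:pingpong}
\xp{w}\in\inte A_{s_1},\qquad \xm{w}\in\inte A_{s_m^{-1}}\subset\F\setminus A_{s_1}.
\end{equation}
In particular, $\langle f,h\rangle$ is free on $f,h$ and purely hyperbolic.

\subsection{A lightlike translation}

\begin{lemma}\label{lem:sign}
Let $f,h$ be Schottky generators. There is a lightlike vector $\vv$ such that $\ldot{\vv,\xo{w}}>0$ for every cyclically reduced word $w$ in $f,h$ beginning with $h$.
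\end{lemma}

\begin{proof}
Let $\vv$ be an endpoint of $A_h$. For $(\vx,\vy)$ in the connected set $(\F\setminus A_h)\times\inte A_h$, the points $\vv,\vx,\vy$ of $\F$ are distinct, so $\det[\vv~\vx~\vy]\neq0$. This determinant therefore has constant sign, which we make positive by replacing $\vv$ with $-\vv$ if necessary. By~\eqref{eq:pingpong} we may take $(\vx,\vy)=(\xm{w},\xp{w})$, and~\eqref{eq:det} gives the result.
\end{proof}

\subsection{Transversal generators}

\begin{defn}
A Schottky group with Schottky generators $g,h$ is \emph{transversal} if the planes $(\xo{g})^\perp$ and $(\xo{h})^\perp$ meet in a timelike line.
\end{defn}

These planes are spanned by $\xpm{g}$ and by $\xpm{h}$. So transversality means that the two fixed points of $h$ separate the two fixed points of $g$ in $\F$. This is the case in which the quotient of the hyperbolic plane is a torus with one hole.

\begin{lemma}\label{lem:twist}
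If $\langle g,h\rangle$ is a transversal Schottky group, then $gh^n,h$ are Schottky generators for every $n\geq1$.
\end{lemma}

\begin{proof}
Choose a projective coordinate $t$ on $\F$ in which $h(t)=\lambda t$, with $0<\lambda<1$. By~\eqref{eq:schottky} and~\eqref{eq:pingpong}, there are $a,b>0$ such that
\[
A_h=[-b,a],\qquad A_{h^{-1}}=\F\setminus(-b/\lambda,\,a/\lambda).
\]
These two intervals leave two gaps, and by transversality $A_g$ and $A_{g^{-1}}$ lie in different gaps. Replacing $t$ with $-t$ if necessary, we have
\[
A_{g^{-1}}\subset(-b/\lambda,\,-b),\qquad A_g\subset(a,\,a/\lambda).
\]
Now replace $b$ with $b'=b/\lambda^n$. That is, put $f=gh^n$ and
\begin{align*}
A'_h&=[-b',a], & A'_{h^{-1}}&=\F\setminus(-b'/\lambda,\,a/\lambda),\\
A'_f&=A_g\subset(a,\,a/\lambda), & A'_{f^{-1}}&=h^{-n}(A_{g^{-1}})\subset(-b'/\lambda,\,-b').
\end{align*}
These four intervals are disjoint. Condition~\eqref{eq:schottky} is immediate for $h$, and it holds for $f$ because $f(\F\setminus A'_{f^{-1}})=g(\F\setminus A_{g^{-1}})=\inte A'_f$.
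\end{proof}

This is the only use of transversality. For a pair of pants, $A_g$ and $A_{g^{-1}}$ share a gap, and one cannot be moved without the other.

\section{Main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $f=gh^n$. By Lemma~\ref{lem:twist}, $f,h$ are Schottky generators of $G$. Choose $\vv$ for this pair by Lemma~\ref{lem:sign}, and set
\[
\varphi(x)=f(x),\qquad \eta(x)=h(x)+\vv,\qquad \gamma=\varphi\eta^{-n}.
\]
Then $\Gamma=\langle\varphi,\eta\rangle=\langle\gamma,\eta\rangle$ is an affine deformation of $G$, and $\gamma,\eta$ are the maps~\eqref{eq:explicit}, with linear parts $g,h$. The element $\varphi=\gamma\eta^n$ has infinite order and fixes the origin, so $\Gamma$ does not act properly.

If $w\in G$ is not conjugate to a power of $f$, then it is conjugate to a cyclically reduced word in $f,h$ that contains $h^{\pm1}$. Lemmas~\ref{lem:sum} and~\ref{lem:sign} then give
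\begin{equation}\label{eq:positive}
\alpha(w)>0 .
\end{equation}
A conjugate of $f^k$, $k\neq0$, has exponent sum $k$ in $g$ and $kn$ in $h$, so its length in $g,h$ is at least $n+1$. Hence~\eqref{eq:positive} holds for every non-trivial word of length at most $n$ in $g,h$. This proves the first assertion.

For the second, keep $\eta$, replace $\varphi$ with $\varphi_\varepsilon(x)=f(x)-\varepsilon\xo{f}$, and replace $\gamma$ with $\varphi_\varepsilon\eta^{-n}$. For each $w\neq1$, the new invariant $\alpha_\varepsilon(w)$ is an affine function of $\varepsilon$. It equals $-|k|\varepsilon$ if $w$ is conjugate to $f^k$, and otherwise it is positive at $\varepsilon=0$. In either case it has at most one zero. Choose $\varepsilon>0$ outside this countable set of zeros, and so small that the finitely many non-trivial words of length at most $n$ keep positive invariant. No invariant vanishes, so the new group acts freely. Since $\alpha_\varepsilon(gh^n)=-\varepsilon<0<\alpha_\varepsilon(h)$, it does not act properly, by Lemma~\ref{lem:opposite}.
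\end{proof}

\begin{rem}
The pair $gh^n,h$ is again transversal, because $A'_f$ and $A'_{f^{-1}}$ lie on opposite sides of $0$. By Nielsen's theorem, every free basis of $G$ is obtained from $g,h$ by repeatedly interchanging the generators, inverting one, or multiplying one by the other. So every free basis is a pair of transversal Schottky generators. The argument for~\eqref{eq:positive} therefore gives, for \emph{any} member $f$ of a free basis, a deformation whose Margulis invariant vanishes on the conjugates of the non-trivial powers of $f$ and is positive on all other non-trivial elements. This agrees with the description of the sides of the cone in~\cite{CDG2,Gu}.
\end{rem}

\end{document}
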